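\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\co}{\colon\thinspace}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calp}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Rank gradients of cyclic covers and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, orientable hyperbolic $3$-manifold and $\phi\co\pi_1M\to\Z$ a non-fibered epimorphism. We show that $\phi^{-1}(n\Z)$ has rank at least $1+2n/(9\|\phi\|+6)$, improving a bound of DeBlois, and at least $1+n/(\|\phi\|+3)$ unless norm-minimizing surfaces cut $M$ into books of $I$-bundles. For every value of the norm we give examples with rank gradient at most $1/(\|\phi\|+3)$. Thus the least possible rank gradient has order exactly $1/\|\phi\|$. The main new tool is a concave function of $\ell^2$-dimensions that can be controlled along a folding sequence.
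\end{abstract}
\maketitle

Write $\rk\Gamma$ for the least number of generators of a group $\Gamma$. Throughout, $M$ is a closed, orientable hyperbolic $3$-manifold, $\phi\co\pi_1M\to\Z$ is onto, $\|\phi\|$ is its Thurston norm, and $\Gamma_n=\phi^{-1}(n\Z)$. We call $\phi$ \emph{non-fibered} if no fibration $M\to S^1$ induces it. We study how slowly $\rk\Gamma_n$ can grow in this case.

\begin{thm}\label{main}
If $\phi$ is non-fibered, then for every $n\geq1$,
\[ \rk\Gamma_n\geq 1+\frac{2n}{9\|\phi\|+6}. \]
\end{thm}

DeBlois, Friedl and Vidussi \cite{DFV} proved that the growth is linear. The best explicit estimate we know of is DeBlois's bound $\rk\Gamma_n\geq(n-1)/(7\|\phi\|+2)$ \cite[Theorem 0.1]{DeB}. It is derived from a bound on the acylindricity of a dual surface and Weidmann's accessibility theorem \cite{Wei}. (That derivation appears to us to give the denominator $14\|\phi\|+4$. Theorem \ref{main} improves on the bound as stated.)

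Outside a special class of manifolds we can do much better. Cut $M$ along a maximal family of disjoint, pairwise non-parallel, connected norm-minimizing surfaces dual to $\phi$, as in the work of Agol and Zhang \cite{AZ}. A resulting piece is a \emph{book of $I$-bundles} if its characteristic $I$-bundle has the same Euler characteristic as the piece, so that the rest of it consists of solid tori. Let $\Delta_\phi$ be the one-variable Alexander polynomial. If it is nonzero, its degree is at most $\|\phi\|+2$ \cite{McM}.

\begin{thm}\label{finer}
Suppose that $\phi$ is non-fibered.
\begin{enumerate}
\item If some piece is not a book of $I$-bundles, or if $\Delta_\phi$ is monic of degree $\|\phi\|+2$, then $\rk\Gamma_n\geq1+n/(\|\phi\|+3)$ for every $n$.
\item If $\Delta_\phi$ has degree $\|\phi\|+2$, then $\rk\Gamma_n\geq1+n/(2\|\phi\|+6)$ for every $n$.
\end{enumerate}
\end{thm}

No bound valid for all non-fibered classes can have a larger slope than the first of these.

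\begin{thm}\label{examples}
For each $g\geq2$ there is a pair $(M,\phi)$ with $\phi$ non-fibered, $\|\phi\|=2g-2$ and $\deg\Delta_\phi=2g$, such that for every $n$,
\[ \rk\Gamma_n\leq\frac{n}{\|\phi\|+3}+\|\phi\|+4. \]
\end{thm}

In terms of Lackenby's \emph{rank gradient} $\rg(M,\phi)=\liminf_n(\rk\Gamma_n-1)/n$ \cite{Lac}, Theorems \ref{main} and \ref{examples} give:

\begin{cor}
For even $x\geq2$, let $\rho(x)$ be the infimum of $\rg(M,\phi)$ over all pairs with $\phi$ non-fibered and $\|\phi\|=x$. Then
\[ \frac{2}{9x+6}\leq\rho(x)\leq\frac{1}{x+3}. \]
\end{cor}

We expect that $\rho(x)=1/(x+3)$, but we have not proved this. What remains open is the case in which every piece is a book of $I$-bundles. The examples of Theorem \ref{examples} are of this kind.

Section \ref{outline} deduces Theorem \ref{main} from two propositions. The first, proved in Section \ref{windows}, bounds the length of a path in the dual tree that is fixed by a non-cyclic group. It refines the arguments of Boyer--Culler--Shalen--Zhang \cite{BCSZ} and DeBlois by using homology. The second, proved in Section \ref{folds}, is an accessibility statement that ignores cyclic stabilizers. It uses folding sequences \cite{Sta,BF,Dun} in the manner of Weidmann \cite{Wei2}; see Hill \cite{Hill} for related results on partially acylindrical actions.

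Sections \ref{dimension} and \ref{opaque} prove Theorem \ref{finer} by a different count along the same folding sequence. It rests on Herrmann's $\ell^2$-characterization of taut sutured manifolds \cite{Her}. The idea of measuring subgroups by $\ell^2$-dimensions comes from work on the Hanna Neumann conjecture such as \cite{Jai}. Section \ref{ex} constructs the examples.

\section{Proof of the main theorem}\label{outline}

Put $G=\pi_1M$, $x=\|\phi\|$ and $g=x/2+1$. Let $M_n$ and $M_\infty$ be the covers with groups $\Gamma_n$ and $\ker\phi$, and let $\tau$ generate the deck group of $M_\infty$. A subgroup of $G$ is \emph{small} if it is cyclic or trivial, and \emph{large} otherwise. Each nontrivial element of $G$ lies in a unique maximal cyclic subgroup, which is malnormal.

We make two reductions. By Schreier's inequality,
\begin{equation}\label{schreier}
\rk\Gamma_{dn}-1\leq d(\rk\Gamma_n-1).
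\end{equation}
So a bound $\rk\Gamma_n\geq1+cn$ need only be proved for the multiples of some fixed integer. Next, suppose $H_1(M_\infty;\F)$ is infinite-dimensional for some field $\F$. Then it has a free $\F[\tau^{\pm1}]$-summand, so $\dim H_1(M_n;\F)\geq n+1$ (compare \cite{DFV}). This is better than every bound we claim. Until Section \ref{ex} we therefore assume that $\phi$ is non-fibered and that
\begin{equation}\label{finite}
H_1(M_\infty;\F)\text{ is finite-dimensional for every field }\F.
\end{equation}

Poincar\'e duality and universal coefficients over $\F[\tau^{\pm1}]$ now give $H_2(M_\infty;\F)\cong\F$. A lift of a surface dual to $\phi$ generates this group. Hence every closed, oriented singular surface $F$ in $M_\infty$ projects to an integer multiple $k$ of the dual of $\phi$. We call $k$ its \emph{degree}. Gabai \cite[Corollary 6.18]{Gab} proved that the singular and embedded Thurston norms agree, so
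\begin{equation}\label{gabai}
-\chi(F)\geq|k|x\quad\text{if $F$ has no sphere components.}
\end{equation}

\begin{dfn}
A \emph{cut} is a connected embedded surface in $M_\infty$ of degree one and Euler characteristic $-x$. A \emph{slab} is the compact region $Y$ between two disjoint cuts, its left boundary $S_-$ and its right boundary $S_+$. A \emph{system} for $M_n$ is a locally finite, $\tau^n$-invariant, nonempty family of disjoint cuts.
\end{dfn}

Cuts are incompressible and separate the two ends of $M_\infty$. Applying \eqref{gabai} to each component shows that an embedded surface of degree one with $\chi=-x$ and no spheres consists of one cut and some tori. In particular, a norm-minimizing surface dual to $\phi$, with spheres and tori discarded, lifts to a cut $S_0$. The cuts $S_j=\tau^jS_0$ form the \emph{standard system}. The slabs between them are not products, since $\phi$ is non-fibered.

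The preimage of a system in $\mathbb H^3$ has a dual tree $T$. The quotient $\Gamma_n\backslash T$ is a circle whose vertices correspond to slabs. Each edge at a vertex of $T$ is a \emph{left} or a \emph{right} edge, according as it corresponds to a lift of $S_-$ or of $S_+$.

\begin{prop}\label{short}
In the tree of the standard system, a large group fixes at most $g+x$ edges.
\end{prop}

\begin{prop}\label{gaps}
Consider a system for $M_n$ with $N\geq3$ slabs modulo $\tau^n$, none of them a product. If no large subgroup of $\Gamma_n$ fixes more than $K\geq 1$ edges of $T$, then $N\leq3K(\rk\Gamma_n-1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{schreier} we may assume $n\geq3$. Apply Proposition \ref{gaps} to the standard system, with $N=n$ and $K=g+x=(3x+2)/2$.
\end{proof}

\section{Slabs and their windows}\label{windows}

Let $Y$ be a slab and $\Omega$ its characteristic submanifold \cite{JS,Joh}. Each component of $\Omega$ is an $I$-bundle meeting $\partial Y$ in its horizontal boundary, or a solid torus meeting $\partial Y$ in essential annuli. We use the \emph{enclosing property}: for a connected polyhedron $C$, a map $(C\times I,C\times\partial I)\to(Y,\partial Y)$ that is nontrivial on $\pi_1$ and is not properly homotopic into $\partial Y$ is properly homotopic into $\Omega$.

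Let $\Sigma$ be the union of the $I$-bundle components of negative Euler characteristic. Each is a product joining $S_-$ to $S_+$. Otherwise we could exchange its horizontal boundary for its vertical boundary in $S_-$ or $S_+$, contradicting \eqref{gabai}. We call $\Phi_\pm=\Sigma\cap S_\pm$ the \emph{windows} of $Y$, and put $w(Y)=-\chi(\Sigma)$.

\begin{lemma}\label{tree}
Let $T$ be the tree of a system.
\begin{enumerate}
\item A large group fixes at most one left edge and at most one right edge at each vertex. It fixes one of each if and only if it is conjugate, in the vertex group, into the group of a component of $\Sigma$.
\item If $\gamma$ fixes an edge and $k\neq0$, then $\gamma$ and $\gamma^k$ have the same fixed set.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a nontrivial group $H$ preserves two boundary planes $P,P'$ of the universal cover of a slab. By the enclosing property, $H$ preserves a lift of a component of $\Omega$, together with a component of its intersection with each of $P$ and $P'$. If $H$ is large, this is a lift of a component of $\Sigma$, which gives (1).

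In all cases the two pieces of $P$ and $P'$ have the same stabilizer, since they cover the two ends of a product or annuli that are parallel on the boundary of a solid torus. This stabilizer is a subsurface group, so it is closed under taking roots in the stabilizer of $P$. Thus if $\gamma$ preserves $P$ and $\gamma^k$ preserves $P'$, then $\gamma$ preserves $P'$. Repeating this along a path in $T$ gives (2).
\end{proof}

For incompressible subsurfaces whose components have negative Euler characteristic, ``homotopic into'' implies ``isotopic into'' \cite[Lemma 4.1]{BCSZ}. Suppose a cut divides $Y$ into a left slab $Y'$ and a right slab $Y''$. By Lemma \ref{tree}, the left window of $Y$ is isotopic into that of $Y'$. The product structure of $\Sigma(Y')$ then \emph{transports} it to a subsurface of the middle cut, which is isotopic into the left window of $Y''$.

We call $Y$ a \emph{book} if $w(Y)=x$. The closure of each component of $Y-\Sigma$ then has toral boundary, and is a solid torus $V$ because $M$ is hyperbolic. We call $V$ a \emph{binding}. It meets $S_-$ in $k\geq1$ annuli, each running $p\geq1$ times around it, and $(k,p)\neq(1,1)$ by maximality of $\Sigma$. By excision,
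\begin{equation}\label{excision}
H_2(Y,S_-;\F)=\bigoplus_VH_2(V,V\cap S_-;\F).
\end{equation}
The summand for $V$ is nonzero exactly when $k\geq2$ or $p=0$ in $\F$. So a book that is not a product has $H_2(Y,S_-;\F)\neq0$ for some $\F$.

\begin{lemma}\label{isotropic}
For every slab $Y$ we have $\dim H_2(Y,S_-;\F)\leq g$. If $\dim H_1(M_\infty;\F)\geq x+2$, then $H_2(Y,S_-;\F)=0$.
\end{lemma}

\begin{proof}
Both components of $M_\infty-Y$ are noncompact, so $H_2(Y)$ injects into $H_2(M_\infty)$ and is generated by $S_-$. Hence $H_2(Y,S_-)$ is the kernel of $H_1(S_-)\to H_1(Y)$. This kernel is isotropic for the intersection form, which proves the first claim.

By \eqref{finite}, $H_1(M_\infty)$ is carried by a compact set, which can be translated to either side of $S_-$. By Mayer--Vietoris, $H_1(S_-)\to H_1(M_\infty)$ is onto. Under the second hypothesis it is therefore injective.
\end{proof}

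\begin{proof}[Proof of Proposition \ref{short}]
Let $Y_j$ be the slab between $S_0$ and $S_j$, let $A_j\subset S_0$ be its left window, and put $w_j=w(Y_j)$. We may assume $A_{j+1}\subset A_j$. By Lemma \ref{tree}, the fixed set of a large group is a path running from left to right, and if it has $j+1$ edges then $w_j>0$. So it suffices to show that $w_{g+x}=0$. This follows from the two steps below.

\emph{Step 1: if $w_m=x$ then $m\leq g$.} Assume $m\geq1$. Then $Y_1$ is a book but not a product, so we can choose $\F$ with $H_2(Y_1,S_0;\F)\neq0$. For $2\leq j\leq m$, let $X_j$ be the slab between $S_{j-1}$ and $S_j$. There is an exact sequence
\[ 0\to H_2(Y_{j-1},S_0)\to H_2(Y_j,S_0)\to H_2(X_j,S_{j-1})\to H_1(Y_{j-1},S_0). \]
By \eqref{excision}, the image of the last map is spanned by combinations of boundary curves of the left window of $X_j$. The transport of $A_j$ to $S_{j-1}$ lies in that window and has the same Euler characteristic, so it differs from it by annuli. Each of these curves is therefore homotopic in $Y_{j-1}$ into $S_0$, and the last map is zero. Thus $\dim H_2(Y_m,S_0)\geq m$, and Lemma \ref{isotropic} gives $m\leq g$.

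\emph{Step 2: if $0<w_j<x$ then $w_{j+1}<w_j$.} Consider the free abelian group generated by the nontrivial free homotopy classes of oriented loops in $M_\infty$, subject to $[c^{-1}]=-[c]$. For an incompressible subsurface $A$ of a cut, let $\partial A$ be the sum of its oriented boundary curves in this group. Nested subsurfaces with the same Euler characteristic differ by annuli, so they have the same $\partial$.

Suppose $w_{j+1}=w_j$. Transport $A_{j+1}$ to a subsurface $A'$ of $S_1$. Then $A'$ is isotopic into $\tau A_j$, so
\[ \partial A_j=\partial A_{j+1}=\partial A'=\tau(\partial A_j). \]
No nontrivial power of $\tau$ takes a class $[c]$ to $\pm[c]$. Indeed, an element of $G$ conjugating $c$ to $c^{\pm1}$ lies in the maximal cyclic group containing $c$, and $\phi$ vanishes on that group. Hence $\partial A_j=0$.

The boundary curves of $A_j$ can therefore be joined in pairs by singular annuli, giving a closed oriented singular surface with $-\chi=w_j$. The same annuli, reversed, close up the complement of $A_j$ to a surface with $-\chi=x-w_j$. The two degrees add up to one, so one of them is nonzero. This contradicts \eqref{gabai}.
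\end{proof}

\section{Folding sequences}\label{folds}

Fix a system for $M_n$ with $N\geq3$ slabs modulo $\tau^n$, and put $\Gamma=\Gamma_n$ and $r=\rk\Gamma$. We consider connected $\Gamma$-graphs $\calb$ with finite quotient, equipped with an equivariant map $f\co\calb\to T$ taking edges to edges. The \emph{level} of a vertex or edge is its image in the circle $\Gamma\backslash T$. We call a vertex or edge trivial, small or large according as its stabilizer is.

Let $e_1=[u,w_1]$ and $e_2=[u,w_2]$ be distinct edges with the same image in $T$. To \emph{fold} them is to identify $\gamma e_1$ with $\gamma e_2$, and $\gamma w_1$ with $\gamma w_2$, for all $\gamma\in\Gamma$. The level of $u$ is the \emph{source} of the fold, and that of the $w_i$ is its \emph{target}. Let $e'$ and $w'$ be the images of $e_1$ and $w_1$. There are three types of fold.
\begin{description}
\item[I] The $w_i$ lie in different orbits. Then $\Gamma_{e'}=\langle\Gamma_{e_1},\Gamma_{e_2}\rangle$ and $\Gamma_{w'}=\langle\Gamma_{w_1},\Gamma_{w_2}\rangle$.
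\item[II] $e_2=\gamma e_1$. Then $\Gamma_{e'}=\langle\Gamma_{e_1},\gamma\rangle$ and $\Gamma_{w'}=\langle\Gamma_{w_1},\gamma\rangle$. For this type we let the index $i$ take only the value $1$.
\item[III] The $e_i$ lie in different orbits and $w_2=\gamma w_1$. Then $\Gamma_{e'}=\langle\Gamma_{e_1},\Gamma_{e_2}\rangle$ and $\Gamma_{w'}=\langle\Gamma_{w_1},\gamma\rangle$.
\end{description}
In each case $\Gamma_{e'}\leq\Gamma_u$, and the stabilizers in all other orbits are unchanged.

Start with a Cayley graph of $\Gamma$ on $r$ generators, subdivided so that it maps to $T$. Finitely many folds turn it into $T$. To see this, note that two vertices with the same image are joined by a path whose image backtracks, so finitely many folds identify them. The same then follows for edges. The map $f$ is onto, there are finitely many orbits, and stabilizers in $T$ are finitely generated. So finitely many identifications make $f$ bijective. We fix such a sequence of folds. All stabilizers occurring in it are finitely generated.

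Let $N_1$ be the number of orbits of trivial edges minus the number of orbits of trivial vertices. Define $N_2$ in the same way with ``small'' in place of ``trivial''. Both numbers start at $r-1$ and end at $0$. A fold is \emph{ordinary} if it changes neither, and \emph{special} otherwise.

\begin{lemma}\label{count}
No fold raises $N_1$, at most $r-1$ folds lower it, and at most $3(r-1)$ folds are special. A fold that preserves $N_1$ is of one of the following kinds.
\begin{enumerate}
\item[(a)] It has type I, and $\Gamma_{w'}$ equals one of the $\Gamma_{w_i}$.
\item[(b)] It has type I or II, $e'$ is nontrivial, and $\Gamma_{w'}$ is generated by $\Gamma_{e'}$ and those $\Gamma_{w_i}$ for which $e_i$ is nontrivial.
\item[(c)] It has type III, and $w_1$ is trivial.
\item[(d)] It has type III, and both $e_i$ are nontrivial.
\end{enumerate}
In an ordinary fold of type III both $e_i$ are large. In an ordinary fold of kind \emph{(b)} with $w'$ large, either $e'$ is large and $e_i$ is large whenever $w_i$ is, or $e'$ is small and exactly one $w_i$ is large.
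\end{lemma}

\begin{proof}
Write $[\,\cdot\,]$ for the indicator of a condition. For types I and II,
\begin{align*}
\Delta N_1&=[e'\text{ trivial},\,w'\text{ nontrivial}]-\#\{i: e_i\text{ trivial},\,w_i\text{ nontrivial}\},\\
\Delta N_2&=[e'\text{ small},\,w'\text{ large}]-\#\{i: e_i\text{ small},\,w_i\text{ large}\}.
\end{align*}
If $e'$ is trivial, the fold has type I and both $e_i$ are trivial. Then $\Delta N_1\leq0$, and equality implies (a). If $e'$ is nontrivial, then $\Delta N_1\leq0$, and equality implies (b). The last sentence of the lemma follows from the second formula.

Suppose $\Delta N_2>0$. Then $\Delta N_2=1$, the vertex $w'$ is large, and $e'$ and the $w_i$ are small. This rules out (a). It also rules out (b), where the listed generating subgroups would lie in one maximal cyclic group. So $\Delta N_1<0$.

For type III,
\begin{align*}
\Delta N_1&=[w_1\text{ trivial},\,w'\text{ nontrivial}]-[\text{some }e_i\text{ trivial}],\\
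\Delta N_2&=[w_1\text{ small},\,w'\text{ large}]+[e'\text{ small}]-\#\{i:e_i\text{ small}\}.
\end{align*}
Both are at most $0$, and $\Delta N_1=0$ implies (c) or (d). Suppose the fold is ordinary and some $e_i$ is small. Then $w_1$ and $e'$ are small and $w'$ is large. This is impossible in (c), where $\Gamma_{w'}=\langle\gamma\rangle$. In (d), the maximal cyclic group containing $\Gamma_{e'}$ contains both $\Gamma_{w_1}$ and $\gamma\Gamma_{w_1}\gamma^{-1}$. It then contains $\gamma$, so $w'$ is small, again a contradiction.

Thus at most $r-1$ folds lower $N_1$. Only these can raise $N_2$, each by at most one. So at most $2(r-1)$ folds lower $N_2$, and at most $3(r-1)$ are special.
\end{proof}

Let $v$ be a vertex of $T$. Let $\calp$ be a $\Gamma_v$-invariant set of nondegenerate segments starting at $v$, such that no large group fixes two of them. Call a subgroup of $\Gamma_v$ \emph{tame} if it is small and fixes an edge at $v$, or is large and fixes a member of $\calp$.

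\begin{lemma}\label{tame}
Consider an ordinary fold with $f(w')=v$. If $\Gamma_{e'}$ and the $\Gamma_{w_i}$ are tame, then so is $\Gamma_{w'}$.
\end{lemma}

\begin{proof}
By Lemma \ref{tree}(2), a small tame group fixes everything that one of its nontrivial subgroups fixes. We use this repeatedly.

Kind (a) is clear. In kind (b) with $w'$ small, all the generating subgroups fix $f(e')$. Now take kind (b) with $e'$ large, and let $\Gamma_{e'}$ fix $P\in\calp$. A large $\Gamma_{w_i}$ shares the large group $\Gamma_{e_i}$ with $\Gamma_{e'}$, so the member of $\calp$ that it fixes is $P$. A small nontrivial $\Gamma_{w_i}$ fixes $P$ because $\Gamma_{e_i}$ does. In the remaining case of kind (b), $e'$ is small and exactly one $\Gamma_{w_i}$ is large. It fixes some $P\in\calp$. Then $\Gamma_{e_i}$, $\Gamma_{e'}$ and the other vertex group, if there is one, fix $P$ in turn.

In type III both $e_i$ are large, so $\Gamma_{e'}$, $\Gamma_{w_1}$ and $\Gamma_{w_2}$ all fix the same $P\in\calp$. But $\Gamma_{w_2}=\gamma\Gamma_{w_1}\gamma^{-1}$ also fixes $\gamma P$. So $\gamma P=P$, and $\Gamma_{w'}$ fixes $P$.
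\end{proof}

\begin{proof}[Proof of Proposition \ref{gaps}]
Call a vertex level \emph{special} if it is the target of a special fold. Since $r\geq2$, the number of special levels is between $1$ and $3(r-1)$. It suffices to show that each arc into which they divide the circle has at most $K$ edges.

Suppose some arc has more. For a vertex $v$ of $T$ over its interior, let $\calp_v$ consist of the segments that run from $v$ always leftwards, or always rightwards, and stop at the first special level. By Lemma \ref{tree}(1) and the choice of $K$, no large group fixes two of them.

We claim that at every stage, each vertex $w$ of $\calb$ over the interior of the arc has a stabilizer that is tame with respect to $\calp_{f(w)}$. This holds at the start. A fold with target in the interior is ordinary, so by Lemma \ref{tame} we need only check that $\Gamma_{e'}$ is tame at $v=f(w')$. We may assume $e'$ is large. If the source is a special level, then $f(e')\in\calp_v$. Otherwise $\Gamma_{e'}\leq\Gamma_u$ fixes some $P\in\calp_{f(u)}$. If $P$ leaves $f(u)$ on the side opposite to $f(e')$, then $f(e')\cup P\in\calp_v$. If it leaves on the same side, it begins with $f(e')$ by Lemma \ref{tree}(1), and the rest of it lies in $\calp_v$. This proves the claim.

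At the last stage the claim says that $\Gamma_v$ fixes an edge. So one boundary component of the corresponding slab carries its fundamental group, and the slab is a product. This contradicts our hypothesis.
\end{proof}

\section{Counting dimensions along a folding sequence}\label{dimension}

Call a slab \emph{opaque} if $S_--\Phi_-$ and $S_+-\Phi_+$ are nonempty and have no annular components. This section proves:

\begin{prop}\label{potential}
If a system for $M_n$ has at least three slabs modulo $\tau^n$, and $b$ of them are opaque, then $b\leq(x+3)(\rk\Gamma_n-1)$.
\end{prop}

The group $G$ is locally indicable, since $M$ is irreducible and $b_1(M)>0$ \cite{How}. By Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}, $\Q[G]$ embeds in a Hughes-free division ring $D$, over which the rank of a matrix with entries in $\Q[G]$ equals its von Neumann rank. Herrmann \cite[Theorem 1.1]{Her} showed that the $\ell^2$-Betti numbers of $(Y,R_\pm)$ vanish for a connected taut sutured manifold $Y$ with infinite fundamental group and incompressible $R_\pm$ and sutures. By \eqref{gabai} this applies to any slab, with $R_\pm=S_\pm$. So the restriction maps
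\[ H^1(Y;D)\to H^1(S_\pm;D) \]
are isomorphisms. These are right $D$-vector spaces of dimension $-\chi(S_\pm)=x$.

A cocycle $z$ on a subgroup $H\leq G$ defines an affine action $\gamma\cdot p=\gamma p+z(\gamma)$ on $D$. Its class vanishes if and only if this action has a fixed point. Each nontrivial element has exactly one fixed point, which depends linearly on $z$. This gives three facts.
\begin{enumerate}
\item[(i)] Every class vanishes on every small subgroup.
\item[(ii)] If $H_1\cap H_2\neq1$, a class vanishing on $H_1$ and on $H_2$ vanishes on $\langle H_1,H_2\rangle$.
\item[(iii)] In general, among the classes vanishing on $H_1$ and on $H_2$, those vanishing on $\langle H_1,H_2\rangle$ have codimension at most one.
\end{enumerate}

The next lemma says that these classes detect whether a large group lies in a window.

\begin{lemma}\label{visible}
Let $S$ be a cut. Let $\Phi\subset S$ be a possibly empty incompressible subsurface such that all components of $\Phi$ and of $S-\Phi$ have negative Euler characteristic. Let $L\leq\pi_1S$ be large, finitely generated, and not conjugate into the group of a component of $\Phi$. Then some class in $H^1(S;D)$ vanishes on every component of $\Phi$ but not on $L$.
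\end{lemma}

\begin{proof}
Put $\pi=\pi_1S$, and choose a bi-invariant order on it. The conclusion compares the dimensions of two kernels, and these are determined by ranks of matrices over $\Q[\pi]$. By Hughes's uniqueness theorem \cite{Hug}, these ranks are the same over $D$ as over the Malcev--Neumann division ring of series $\sum a_hh$, $a_h\in\Q$, with well-ordered support in $\pi$. We work with the latter.

Write $S=\mathbb H^2/\pi$ and give $\Phi$ geodesic boundary. The convex hull of the limit set of $L$ does not lie in a lift of a component of $\Phi$. So it meets a component $\tilde Q$ of the preimage of $S-\Phi$. The hull is a union of ideal triangles, none of which contains $\tilde Q$. Hence some geodesic with both ends in the limit set of $L$ meets $\tilde Q$, and so has limit points of the stabilizer of $\tilde Q$ on both sides.

Conjugates of positive elements are positive. So in any large subgroup of $\pi$, the attracting fixed points of positive elements are dense in the limit set, as are the repelling ones. We can therefore find a geodesic $\ell$ in the closure of $\tilde Q$ with two properties. Its ends are the repelling fixed points of positive elements $c_1,c_2$, and there are positive elements of $L$ whose attracting fixed points lie on opposite sides of $\ell$.

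Let $s$ be the indicator function of a half-plane bounded by $\ell$. For $p,q\in\mathbb H^2$ put
\[ F(p,q)=\sum_{h\in\pi}\bigl(s(h^{-1}q)-s(h^{-1}p)\bigr)h. \]
If $h$ is in the support, then $h^{-1}[p,q]$ meets $\ell$. So $h^{-1}p$ is within a bounded distance of $c_i^{-k}p$ for some $i$ and some $k\geq0$. The support thus lies in finitely many increasing sequences $(h_0c_i^k)_{k\geq0}$, and is well ordered.

We have $F(p,q)+F(q,q')=F(p,q')$ and $F(\gamma p,\gamma q)=\gamma F(p,q)$. Hence $z(\gamma)=F(p,\gamma p)$ is a cocycle whose class does not depend on $p$. No translate of $\ell$ meets the interior of a lift of a component of $\Phi$. Taking $p$ in that interior shows that the class vanishes on the component.

The fixed point of a positive element $\gamma$ in the affine action is
\[ (1-\gamma)^{-1}z(\gamma)=\sum_{k\geq0}F(\gamma^kp,\gamma^{k+1}p). \]
When the attracting point of $\gamma$ is not an end of $\ell$, the coefficient of the identity here is $\lim_ks(\gamma^kp)-s(p)$. So two elements of $L$ have different fixed points, and the class does not vanish on $L$.
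\end{proof}

\begin{proof}[Proof of Proposition \ref{potential}]
We use the folding sequence of Section \ref{folds}. For a vertex or edge $y$ of $T$, let $A_y\subset H^1(\Gamma_y;D)$ consist of the classes that vanish on the stabilizer of each element of $f^{-1}(y)$. Its codimension $h_y$ depends only on the level of $y$. It increases from $0$ at the first stage to $x$ at the last. If $\varepsilon$ is an edge at $v$, we identify the two cohomology groups by restriction, and then $A_v\subset A_\varepsilon$. Put
\[ \psi(h)=\sum_{i=0}^{h-1}(x-i),\qquad \Psi=\sum_{\text{vertex levels}}\psi(h_v)-\sum_{\text{edge levels}}\psi(h_\varepsilon). \]
Then $\Psi=0$ at the first stage and at the last.

Consider a fold, and let $\varepsilon=f(e')$ and $v=f(w')$. Only the terms for these two levels change. Say $h_\varepsilon$ increases by $\delta$ and $h_v$ by $\delta'$. By (i) and (iii) we have $\delta'\leq1$, so $\Psi$ rises by at most $x$.

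Suppose the fold preserves $N_1$. Then a class vanishing on $\Gamma_{e'}$ and the $\Gamma_{w_i}$ vanishes on $\Gamma_{w'}$. This is clear in kind (a) of Lemma \ref{count}, follows from (ii) in kind (b), and follows from (i) in kind (c). In kind (d), the groups $\Gamma_{w_1}$, $\Gamma_{e'}$ and $\gamma\Gamma_{w_1}\gamma^{-1}$ have the same unique fixed point, so $\gamma$ fixes it too. Thus the new $A_v$ is the intersection of the old $A_v$ with the new $A_\varepsilon$, and $\delta'\leq\delta$. Since $h_v\geq h_\varepsilon$ and $\psi$ is strictly increasing and strictly concave on $\{0,\dots,x\}$, we conclude:
\begin{quote}
$(\dagger)$\ A fold preserving $N_1$ does not raise $\Psi$. It lowers $\Psi$ if $\delta>0$ and $A_v\neq A_\varepsilon$ before the fold.
\end{quote}
At most $r-1$ folds change $N_1$, so at most $x(r-1)$ folds lower $\Psi$. At most $3(r-1)$ folds are special. It therefore suffices to show that each opaque level is the target of a fold that is special or lowers $\Psi$.

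Let $v$ be a vertex of $T$ whose slab $Y$ is opaque, and suppose all folds with target at its level are ordinary. Let $A_-,A_+\subset H^1(Y;D)$ be the subspaces given by the left and right edges at $v$. Let $W$ be the subspace of classes vanishing on all components of $\Sigma$, or equivalently on those of $\Phi_-$ or of $\Phi_+$. Lemma \ref{visible} with $L=\pi_1S_-$ shows that $W\neq0$. So each of $A_-$ and $A_+$ eventually stops containing $W$. A fold changes only one of them, and by symmetry we may assume this happens to $A_-$ first.

Consider the fold at which $A_+$ stops containing $W$. At all earlier stages, every large stabilizer of an edge of $\calb$ over a right edge at $v$ is conjugate into the window, by Lemma \ref{visible}. It therefore fixes a left edge at $v$. Apply Lemma \ref{tame} inductively, with $\calp$ the set of left edges at $v$. It shows that just before our fold, every large stabilizer of a vertex over $v$ fixes a left edge.

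Suppose the level of $v$ were the source of our fold. Then $\Gamma_{e'}\leq\Gamma_u$ would be small, or would fix both a left and a right edge. By (i) and Lemma \ref{tree}(1), $W$ would vanish on it, contrary to the choice of the fold. So the level of $v$ is the target. Before the fold $A_+$ contains $W$, while $A_v\subset A_-$ does not. By $(\dagger)$, the fold lowers $\Psi$.
\end{proof}

\section{Finding opaque slabs}\label{opaque}

Call a slab \emph{prime} if it is not a product and every cut in its interior is parallel to a boundary component. A maximal family of surfaces as in the introduction exists by Haken finiteness. It lifts to a $\tau$-invariant system whose slabs are prime. We number these slabs $Z_i$, $i\in\Z$, from left to right, with $\tau Z_i=Z_{i+b}$.

\begin{lemma}\label{prime}
A prime slab is a book or is opaque.
\end{lemma}

\begin{proof}
Let $Y$ be prime and not opaque. As $Y$ is not a product, we may assume that $S_+-\Phi_+$ has an annular component. Together with the two adjacent vertical annuli of $\Sigma$ it forms an annulus. Push this into the adjacent component $R$ of $Y-\Sigma$, to get a properly embedded annulus $A$ with $\partial A\subset S_-$.

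The frontier of a regular neighborhood of $S_-\cup A$ has degree one, Euler characteristic $-x$ and no spheres. So it consists of a cut $S'$ and some tori, which bound solid tori. Let $Y'$ be the slab between $S_-$ and $S'$. Each non-annular component of $S_--\partial A$ is parallel into $S'$, so $Y'$ is a book.

If $Y'$ were a product, $A$ would be parallel into $S_-$. Then $R$ would be a product of an annulus and an interval, contradicting maximality of $\Sigma$. So $S'$ is not parallel to $S_-$. It is therefore parallel to $S_+$, and $Y$ is a book.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finer}(1)]
If $\Delta_\phi$ is monic of degree $x+2$, then $\dim H_1(M_\infty;\F)\geq x+2$ for every $\F$. By Lemma \ref{isotropic} and \eqref{excision}, no $Z_i$ is then a book. So under either hypothesis some $Z_i$ is opaque, by Lemma \ref{prime}. Its translates give $n$ opaque slabs modulo $\tau^n$. Now apply Proposition \ref{potential} and \eqref{schreier}.
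\end{proof}

For the second part we rearrange books so that they combine in pairs into opaque slabs.

\begin{proof}[Proof of Theorem \ref{finer}(2)]
By part (1) we may assume that each $Z_i$ is a book. By Lemma \ref{isotropic} with $\F=\Q$, and \eqref{excision}, each binding has $k=1$ and $p\geq2$. Each $Z_i$ has just one binding, since otherwise pushing $S_-$ across one of them would contradict primeness. So $Z_i$ is obtained from a collar of either boundary component by attaching a solid torus along an annulus that runs $p\geq2$ times around it.

Suppose books $Y'$ and $Y''$ lie on the left and right of a cut $S$, and are obtained from collars of $S$ by attaching such solid tori along multicurves $\delta$ and $\gamma$. Take the curves to be geodesics in a hyperbolic metric on $S$. No curve of $\delta$ equals one of $\gamma$, since the two solid tori would then generate a large group with nontrivial center. By Lemma \ref{tree}(1), the window of $Y'\cup Y''$ transports to the union of the components of $S-(\delta\cup\gamma)$ with negative Euler characteristic. This has two consequences.
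\begin{itemize}
\item $Y'\cup Y''$ is a book if and only if $\delta\cap\gamma=\emptyset$. In that case the solid tori of each book slide through the product part of the other. So the union is again a collar of either boundary component with solid tori attached.
\item If $\delta$ and $\gamma$ are single curves that cross, then $Y'\cup Y''$ is opaque. Indeed, the complement of each window is then connected and has negative Euler characteristic.
\end{itemize}

Let $m\geq1$ be the largest integer such that any $m$ consecutive $Z_i$ form a book. It is finite by Proposition \ref{short}. Renumber so that $Z_1\cup\dots\cup Z_{m+1}$ is not a book, and let $S$ be the cut between $Z_m$ and $Z_{m+1}$. By induction, $Z_1\cup\dots\cup Z_m$ is a collar of $S$ with solid tori $V_1,\dots,V_m$ attached along disjoint curves $\delta_1,\dots,\delta_m$. Omitting $V_1,\dots,V_{i-1}$ leaves $Z_i\cup\dots\cup Z_m$, up to isotopy. Likewise $Z_{m+1}\cup\dots\cup Z_{2m}$ is a collar with solid tori $V_1',\dots,V_m'$ attached along $\gamma_1,\dots,\gamma_m$.

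Apply the first consequence to $Z_i\cup\dots\cup Z_{m+l}$. It shows that $\delta_i\cap\gamma_l=\emptyset$ for $l<i$, and then that $\delta_i$ crosses $\gamma_i$ whenever $i\equiv1\pmod b$.

For $0\leq i\leq m$, the curves $\delta_{i+1},\dots,\delta_m,\gamma_1,\dots,\gamma_i$ are disjoint. So we may push $S$ to the left across $V_{i+1},\dots,V_m$ and to the right across $V_1',\dots,V_i'$, obtaining a cut $S^i$. We pass from $S^{i-1}$ to $S^i$ by pushing to the right, first across $V_i$ and then across $V_i'$. Hence the $S^i$ can be made disjoint, and they lie in order inside $Z_1\cup\dots\cup Z_{2m}$.

The cut reached between these two pushes differs from $S$ only in annuli disjoint from $\delta_i\cup\gamma_i$. By the second consequence, the slab between $S^{i-1}$ and $S^i$ is opaque whenever $i\equiv1\pmod b$. This gives $J=\lceil m/b\rceil$ opaque slabs within $2m\leq2Jb$ consecutive $Z_i$.

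The translates of the $S^i$ by powers of $\tau^{2J}$ form a system for $M_{2Jn}$ with at least $Jn$ opaque slabs. For $n\geq2$, Proposition \ref{potential} gives $Jn\leq(x+3)(\rk\Gamma_{2Jn}-1)$. The theorem follows from \eqref{schreier}.
\end{proof}

\section{Cyclic covers of small rank}\label{ex}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $S$ be the closed surface $y^2=z^{2g+2}-1$ of genus $g$. The $(2g+2)$nd roots of unity divide the unit circle into arcs. Their preimages are simple closed curves $c_j$, indexed modulo $2g+2$. Consecutive curves cross once, other pairs are disjoint, and together they fill $S$. Rotating the coordinate $z$ gives a homeomorphism of $S$ taking each $c_j$ to $c_{j+1}$.

Fix $p\geq2$. In $S\times\mathbb R$, perform Dehn surgery on each curve $c_j\times\{j-\frac12\}$, $j\in\Z$, so that the longitude given by the level surface becomes the $p$th power of the old meridian $\mu_j$. The rotation, combined with unit translation, acts on the result. Let $M$ be the quotient and $\phi$ the class of this infinite cyclic cover. The region $X_j$ between $S_{j-1}=S\times\{j-1\}$ and $S_j=S\times\{j\}$ consists of a product $(S-c_j)\times I$ and a solid torus, and
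\begin{equation}\label{amalgam}
\pi_1X_j=\pi_1S_{j-1}*_{c_j=\mu_j^p}\langle\mu_j\rangle.
\end{equation}
The same description holds with $S_j$ in place of $S_{j-1}$. So $M$ is a closed, orientable Haken manifold.

By Thurston's hyperbolization theorem \cite{Thu}, $M$ is hyperbolic provided $\pi_1M$ contains no $\Z^2$. The groups \eqref{amalgam} contain none, since $\langle c_j\rangle$ is malnormal in $\pi_1S$. So a $\Z^2$ subgroup would contain a nontrivial element fixing a line in the dual tree. By the enclosing property, an element fixing two edges at a vertex of type $X_j$ is represented in both surfaces by a loop disjoint from $c_j$. If the two edges are on the same side, this loop is a power of $c_j$. That cannot happen on a fixed line, because $c_j$ crosses $c_{j\pm1}$. The line therefore runs from left to right, and the element is a loop in $S$ that crosses no $c_j$. This is impossible, as the $c_j$ fill.

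By \eqref{amalgam}, $\ker\phi$ is not finitely generated, so $\phi$ is non-fibered. Each $X_j$ is a rational homology product, so $\deg\Delta_\phi=\dim H_1(M_\infty;\Q)=2g$. McMullen's inequality \cite{McM} then gives $\|\phi\|=2g-2$.

We claim that the group of $X_1\cup\dots\cup X_{2g+1}$ is generated by $\pi_1S_0$ and one more element. Choose a base point $*\in S$ off all the curves, next to a point of $c_{2g+1}-c_{2g}$. Use $\{*\}\times\mathbb R$ to identify the base points of the different levels. For a path $\alpha$ from $*$ to $c_j$, let $\mu_j(\alpha)$ be the meridian based by $\alpha\times\{j-1\}$ followed by a vertical arc. Call $\alpha$ \emph{good for $j$} if it misses $c_1,\dots,c_{j-1}$. There is a good path $\alpha_0$ for $2g+1$. Let $H$ be generated by $\pi_1S_0$ and $\mu_{2g+1}(\alpha_0)$.

Suppose $2\leq j\leq2g+1$ and $\mu_j(\alpha)\in H$, with $\alpha$ good for $j$. Let $\beta$ be the loop that follows $\alpha$, runs around $c_j$, and returns along $\alpha$. Then $\beta\times\{j-1\}$ represents $\mu_j(\alpha)^{\pm p}\in H$. Since $\beta$ misses $c_1,\dots,c_{j-2}$, the loop $\beta\times\{j-2\}$ is homotopic to $\beta\times\{0\}$, so it also lies in $H$. Since $\beta$ crosses $c_{j-1}$ exactly once, these two elements differ by $\mu_{j-1}(\alpha')^{\pm1}$, where $\alpha'$ is the part of $\beta$ before the crossing. The path $\alpha'$ is good for $j-1$.

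By descending induction, $H$ contains a based meridian $\mu_j(\alpha)$ for each $j=1,\dots,2g+1$. By \eqref{amalgam} and ascending induction, it then contains each $\pi_1X_j$. This proves the claim.

The claim applies to each successive block of $2g+1$ regions. So $\Gamma_n$ is generated by $\pi_1S_0$, a stable letter, and $\lceil n/(2g+1)\rceil$ meridians. Therefore
\[ \rk\Gamma_n\leq 2g+2+\frac{n}{2g+1}=\|\phi\|+4+\frac{n}{\|\phi\|+3}.\qedhere \]
\end{proof}

\end{document}
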